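\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[left=2cm,right=2cm,bottom=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Assumption}[Theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EA}{{E_A}}
\newcommand{\EAd}{{E_A^*}}
\newcommand{\df}{\,\mathrm{d}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\sumM}{\sum_{m=1}^\infty}
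\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\skp}[2]{(#1,#2)_H}
\newcommand{\dual}[2]{\langle #1,#2\rangle}

\title[The stochastic NLSE by the classical Galerkin method]
{Martingale solutions for the stochastic nonlinear Schr\"odinger equation
by the classical Galerkin method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Brze\'zniak, Hornung and Weis on the
existence of martingale solutions of the stochastic nonlinear Schr\"odinger
equation in the energy space. We use the ordinary Galerkin approximation,
stopped at a level which grows with the dimension. This replaces the
Littlewood--Paley theory of the earlier proofs and removes the doubling
condition and the Gaussian bounds from the hypotheses.
\end{abstract}
\maketitle

\section{Introduction}

We study the existence of solutions to the stochastic nonlinear
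Schr\"odinger equation
\begin{equation}\label{Problem}
\left\{
\begin{aligned}
\mathrm{d}u(t)&=\big(-\im Au(t)-\im F(u(t))\big)\df t
 -\im Bu(t)\circ\mathrm{d}W(t),\qquad t\in(0,T),\\
u(0)&=u_0.
\end{aligned}\right.
\end{equation}
Here $A\ge0$ is a selfadjoint operator on $H=L^2(M)$, and $u_0$ lies in the
energy space $\EA=\mathcal D(A^{1/2})$, which embeds compactly into
$L^{p}(M)$ for some $p=\alpha+1>2$. The Stratonovich noise is given by a
sequence of bounded selfadjoint operators $B_m$. In the model case,
\begin{itemize}
\item $A=-\Delta$ on a compact manifold or on a bounded domain,
\item $F(u)=\pm|u|^{\alpha-1}u$ with a subcritical exponent $\alpha$,
\item each $B_m$ is the multiplication by a real function.
\end{itemize}

Brze\'zniak, Hornung and Weis constructed martingale solutions of
\eqref{Problem} in \cite[Theorem 1.1]{BHW}, and our aim is a simpler proof
of their theorem. The obstacle to a Galerkin argument is that the energy
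contains the $L^p$-norm, while the spectral projections $P_n$ of $A$ need
not be uniformly bounded on $L^p(M)$. For this reason, $B_m$ is approximated
in \cite{BHW} by $S_nB_mS_n$, where the $S_n$ are smooth spectral cut-offs of
an auxiliary operator $S$. Their uniform $L^p$-bounds come from
Littlewood--Paley theory, under the hypothesis that $S$ has generalized
Gaussian bounds on a doubling metric measure space. Hornung \cite{Diss}
derived these $L^p$-bounds more directly from spectral multiplier theorems.
The same device has since been used for jump noise \cite{BHM}, unbounded
domains \cite{Hornung}, the damped equation \cite{BFZ} and a constrained heat
equation \cite{BBM}.

We show that, for \eqref{Problem}, the projections $P_n$ suffice. By the
compactness of $\EA\hookrightarrow L^p(M)$, there are numbers
$\varepsilon_n\to0$ with
\begin{equation}\label{KeyIntro}
\norm{P_nv}_{L^p}\le\norm{v}_{L^p}+\varepsilon_n\norm{v}_\EA,\qquad v\in\EA.
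\end{equation}
We therefore take the classical Galerkin equation
\begin{equation}\label{GalerkinIntro}
\mathrm{d}u_n=\big(-\im Au_n-\im P_nF(u_n)\big)\df t
 -\im P_nBu_n\circ\mathrm{d}W,\qquad u_n(0)=P_nu_0,
\end{equation}
and stop it when $\norm{u_n}_\EA$ reaches $1/\varepsilon_n$. Up to that time,
the last term in \eqref{KeyIntro} only contributes a constant, and the energy
estimate closes uniformly in $n$. That estimate in turn shows that the
probability of stopping before $T$ tends to zero.

The passage to the limit is also shorter. In \cite{BHW} it rests on the
Skorohod--Jakubowski theorem in a nonmetrizable space and on the martingale
representation theorem, and mass conservation needs a further regularization
argument. We apply Prokhorov's theorem in a Polish space of continuous
$L^p$-valued paths, on which the mass and the nonlinear term are continuous,
and we identify the stochastic integral by Riemann sums. We obtain
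\cite[Theorem 1.1]{BHW} under fewer hypotheses, see Remark \ref{Comparison}.

\begin{Theorem}\label{MainTheorem}
Suppose that Assumptions \ref{AssSpace}, \ref{AssF}, \ref{AssSign} and
\ref{AssNoise} hold. For every $T>0$ and $u_0\in\EA$, problem \eqref{Problem}
has a martingale solution
$(\tilde\Omega,\tilde\F,\tilde\Prob,\tilde W,\tilde\FF,u)$ such that
$u\in L^q(\tilde\Omega,L^\infty(0,T;\EA))$ for each $q\in[1,\infty)$, that is,
\begin{equation}\label{MainMoments}
\tilde\E\Big[\sup_{t\in[0,T]}\norm{u(t)}_\EA^q\Big]<\infty,
\end{equation}
and such that, $\tilde\Prob$-almost surely,
\begin{equation}\label{MainMass}
\norm{u(t)}_H=\norm{u_0}_H,\qquad t\in[0,T].
\end{equation}
\end{Theorem}

In particular, we recover \cite[Corollary 1.2]{BHW}.

\begin{Corollary}\label{CorManifold}
Let $A=-\Delta_g$ on a closed Riemannian manifold $(M,g)$ of dimension $d$,
so that $\EA=H^1(M)$, and let the noise satisfy Assumption \ref{AssNoise}.
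The conclusion of Theorem \ref{MainTheorem} holds for
\begin{itemize}
\item[i)] $F(u)=|u|^{\alpha-1}u$, if $1<\alpha<1+\frac4{(d-2)_+}$,
\item[ii)] $F(u)=-|u|^{\alpha-1}u$, if $1<\alpha<1+\frac4d$.
\end{itemize}
\end{Corollary}

Much of the argument has earlier sources. The framework, the cancellations in
the mass and energy identities and the use of Gronwall's lemma for the energy
are taken from \cite{BHW}. Inequality \eqref{KeyIntro} is a textbook property
of compact operators. Controlling a scheme only below a level that grows as
the discretization is refined is a known technique in the numerical analysis
of SDEs, see Hutzenthaler and Jentzen \cite{HJ}. The tightness argument is of
the kind used by Flandoli and G\k{a}tarek \cite{FG}. The use of Riemann sums
goes back to Skorokhod \cite{Skorokhod}; for elementary constructions of weak
solutions of SDEs, see also Hofmanov\'a and Seidler \cite{HS} and Ondrej\'at
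and Seidler \cite{OS}. What is new, as far as we know, is that
\eqref{KeyIntro} and a stopping time can replace uniform $L^p$-bounds. This
depends on the compact embedding, so it does not reach the noncompact
situations in \cite{Hornung,BBM}. We do not discuss the separate uniqueness
results of \cite{BHW}.

Section 2 contains the assumptions and Section 3 the examples. Theorem
\ref{MainTheorem} is proved in Sections 4--6, which treat tightness, the
Galerkin estimates and the limit. No result of \cite{BHW} is used. From
probability theory we need It\^o's formula, the Burkholder--Davis--Gundy
inequality, the solvability of SDEs with Lipschitz coefficients (see
\cite{DPZ}), and the Prokhorov and portmanteau theorems (see
\cite{Billingsley}).

\section{Notation and Assumptions}

Throughout, $M$ is a finite measure space, functions on $M$ are complex
valued, and $H:=L^2(M)$. We fix $\alpha>1$ and put $p:=\alpha+1$ and
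$p':=p/\alpha$. The inner product $\skp\cdot\cdot$ and the dualities
$\dual\cdot\cdot$ extending it are antilinear in the second variable. For
derivatives and It\^o's formula, all spaces are regarded as real spaces. We
write $a\lesssim b$ if $a\le Cb$, where $C$ may depend on the data
$M,A,F,B,T,u_0$ and on the order of a moment, but never on the indices $n,m,k$.

\begin{Assumption}\label{AssSpace}
The operator $A$ is selfadjoint and non-negative on $H$. The Hilbert space
$\EA:=\mathcal D(A^{1/2})$, normed by
$\norm v_\EA^2:=\norm v_H^2+\norm{A^{1/2}v}_H^2$, embeds compactly into
$L^p(M)$.
\end{Assumption}

Thus $\EA\hookrightarrow L^p(M)\hookrightarrow H\hookrightarrow\EAd$. Each
$f\in L^{p'}(M)$ acts on $\EA$, with $\norm f_\EAd\lesssim\norm f_{L^{p'}}$,
and $\dual{Av}w:=\skp{A^{1/2}v}{A^{1/2}w}$ extends $A$ to a contraction from
$\EA$ to $\EAd$.

Since $\EA\hookrightarrow H$ is compact, $A$ has compact resolvent. Hence
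\[
P_n:=\mathbf 1_{[0,n]}(A),\qquad n\in\N,
\]
has a finite dimensional range $H_n\subset\mathcal D(A)$, and
$AH_n\subset H_n$. In both $H$ and $\EA$, the $P_n$ are orthogonal
projections converging strongly to the identity. In particular, $H$, $\EA$
and $\EAd$ are separable. For $f\in\EAd$, we define $P_nf\in H_n$ by
$\skp{P_nf}h=\dual fh$ for $h\in H_n$. By duality, $P_n$ is a contraction on
$\EAd$.

\begin{Assumption}\label{AssF}
The map $F\colon L^p(M)\to L^{p'}(M)$ is of class $C^1$, and for
$v\in L^p(M)$,
\begin{equation}\label{Fbounds}
\norm{F(v)}_{L^{p'}}\lesssim\norm v_{L^p}^{p-1},\qquad
\norm{F'[v]}_{L^p\to L^{p'}}\lesssim\norm v_{L^p}^{p-2},\qquad
\dual{F(v)}v\in\R.
\end{equation}
Moreover, $\hat F'[v]h=\Real\dual{F(v)}h$ for all $v,h\in L^p(M)$ and some
Fr\'echet differentiable function $\hat F\colon L^p(M)\to\R$.
\end{Assumption}

\begin{Assumption}\label{AssSign}
One of the following two conditions holds.
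\begin{itemize}
\item[i)] (Defocusing case.) $\norm v_{L^p}^p\lesssim\hat F(v)$ for
$v\in L^p(M)$.
\item[i')] (Focusing case.) $0\le-\hat F(v)\lesssim\norm v_{L^p}^p$ for
$v\in L^p(M)$, and for some $\theta\in(0,2/p)$,
\begin{equation}\label{Interpolation}
\norm v_{L^p}\lesssim\norm v_H^{1-\theta}\norm v_\EA^\theta,\qquad v\in\EA.
\end{equation}
\end{itemize}
\end{Assumption}

\begin{Assumption}\label{AssNoise}
The process $W=\sum_m\beta_mf_m$ is a cylindrical Wiener process on a
stochastic basis $(\Omega,\F,\FF,\Prob)$ with the usual conditions. Here
$(f_m)_{m\in\N}$ is an orthonormal basis of a real Hilbert space $Y$, and
$\beta=(\beta_m)_{m\in\N}$ consists of independent real Brownian motions. The
coefficient $B$ is given by $B(v)f_m=B_mv$, where each $B_m$ is selfadjoint on
$H$ and bounded on $H$, $\EA$ and $L^p(M)$, and
\[
\sumM b_m^2<\infty,\qquad
b_m:=\max\big\{\norm{B_m}_{\mathcal L(H)},\norm{B_m}_{\mathcal L(\EA)},
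\norm{B_m}_{\mathcal L(L^p)}\big\}.
\]
\end{Assumption}

\begin{Remark}\label{Comparison}
These conditions follow from Assumptions 2.1, 2.4, 2.6 and 2.7 of \cite{BHW}.
There, \eqref{Interpolation} is stated as the embedding
$(H,\EA)_{\theta,1}\hookrightarrow L^p(M)$. This implies
\eqref{Interpolation}, since the $K$-functional satisfies
$K(t,v)\le\min\{\norm v_H,t\norm v_\EA\}$. We have dropped the metric, the
doubling property, the operator $S$ with its generalized Gaussian
$(p_0,p_0')$-bounds, the restriction $\alpha<p_0'-1$, and the endpoint
embedding into $L^{p_{\max}}(M)$.
\end{Remark}

Equation \eqref{Problem} is read in It\^o form, with the drift
\[
G(v):=-\im Av-\im F(v)-\frac12\sumM B_m^2v\in\EAd,\qquad v\in\EA.
\]
The notion of solution is that of \cite[Definition 2.9]{BHW}.

\begin{Definition}\label{DefSolution}
Let $(\tilde\Omega,\tilde\F,\tilde\Prob)$ be a probability space with a
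filtration $\tilde\FF$ satisfying the usual conditions and a cylindrical
$\tilde\FF$-Wiener process $\tilde W$ on $Y$. Let
$u\in L^2(\tilde\Omega\times[0,T],\EAd)$ be adapted and continuous in $\EAd$,
with almost all paths weakly continuous in $\EA$. We call
$(\tilde\Omega,\tilde\F,\tilde\Prob,\tilde W,\tilde\FF,u)$ a
\emph{martingale solution} of \eqref{Problem} if, almost surely,
\begin{equation}\label{ItoForm}
u(t)=u_0+\int_0^tG(u(s))\df s-\im\int_0^tBu(s)\df\tilde W(s)
\quad\text{in }\EAd,\qquad t\in[0,T].
\end{equation}
\end{Definition}

\section{Examples}

\begin{proof}[Proof of Corollary \ref{CorManifold}]
The function $\zeta\mapsto|\zeta|^{\alpha-1}\zeta$ is $C^1$ on $\C=\R^2$,
with derivative of size $O(|\zeta|^{p-2})$. This derivative induces a
continuous superposition operator from $L^p$ to $L^{p/(p-2)}$. By H\"older's
inequality, Assumption \ref{AssF} follows, with
$\hat F(v)=\pm\frac1p\norm v_{L^p}^p$. Assumption \ref{AssSpace} is the
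Rellich--Kondrachov theorem. In case i), Assumption \ref{AssSign} i) is
clear. In case ii), the Gagliardo--Nirenberg inequality gives
\eqref{Interpolation} with $\theta=d(\frac12-\frac1p)$, and
$\theta p=\frac d2(\alpha-1)<2$. So Theorem \ref{MainTheorem} applies.
\end{proof}

\begin{Remark}
Our assumptions involve $A$ only through the space $\EA$, up to equivalence
of norms. The preceding proof therefore applies to every non-negative
selfadjoint operator with form domain $H^1_0(M)$ on a bounded open set
$M\subset\R^d$, or with form domain $H^1(M)$ on a bounded Lipschitz domain.
No heat kernel has to be estimated.
\end{Remark}

\section{Compactness and Tightness}

Let $X$ be the closure of $\EA$ in $L^p(M)$, with the $L^p$-norm. Then $X$
and $C([0,T],X)$ are separable Banach spaces.

\begin{Prop}\label{Tightness}
Let $z_n$, $n\in\N$, be continuous $\EA$-valued processes with
\[
\E\Big[\sup_{t\in[0,T]}\norm{z_n(t)}_\EA\Big]\lesssim1,\qquad
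\E\norm{z_n(t)-z_n(s)}_\EAd^4\lesssim|t-s|^2,\quad s,t\in[0,T].
\]
Then their laws are tight on $C([0,T],X)$.
\end{Prop}

\begin{proof}
Let $[z]$ denote the H\"older seminorm of order $1/8$ of a continuous path
$z$ in $\EAd$. Let $\Delta_j(z)$ be the largest $\EAd$-norm of its increments
over the $2^j$ dyadic subintervals of $[0,T]$ of length $2^{-j}T$.
Kolmogorov's dyadic chaining gives
$[z]\lesssim\sum_{j\ge0}2^{j/8}\Delta_j(z)$. Since
$\E\Delta_j(z_n)^4\lesssim2^{-j}$, the expectations of $[z_n]$ are bounded.
By Markov's inequality, it remains to see that, for each $R>0$, the set
\[
K_R:=\Big\{z\in C([0,T],X):\ \sup_{t\in[0,T]}\norm{z(t)}_\EA\le R,\
[z]\le R\Big\}
\]
is relatively compact. The closed ball of radius $R$ in $\EA$ is compact in
$X$. Its continuous injection into $\EAd$ therefore has a uniformly
continuous inverse. Hence $K_R$ is equicontinuous in $X$, and the
Arzel\`a--Ascoli theorem applies.
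\end{proof}

\section{The Galerkin Approximation}

The noise coefficients of \eqref{GalerkinIntro} are the selfadjoint operators
$B_{m,n}:=P_nB_m|_{H_n}$ on $(H_n,\norm\cdot_H)$. The next lemma takes the
place of the Littlewood--Paley theory. We set
\[
\varepsilon_n:=\norm{I-P_n}_{\EA\to L^p}+\frac1n.
\]

\begin{Lemma}\label{KeyLemma}
\begin{itemize}
\item[a)] $\varepsilon_n\to0$ as $n\to\infty$.
\item[b)] If $v\in H_n$ and $\varepsilon_n\norm v_\EA\le1$, then for
$m\in\N$ and $j=1,2$,
\[
\norm{B_{m,n}^jv}_\EA\le b_m^j\norm v_\EA,\qquad
\norm{B_{m,n}^jv}_{L^p}\le(2b_m)^j\big(1+\norm v_{L^p}\big).
\]
\end{itemize}
\end{Lemma}

\begin{proof}
\emph{ad a):} Let $(v_n)$ be any sequence in the unit ball of $\EA$. For each
$w\in\EA$,
\[
\big|((I-P_n)v_n,w)_\EA\big|\le\norm{(I-P_n)w}_\EA\to0.
\]
So $(I-P_n)v_n\to0$ weakly in $\EA$ and, by compactness, strongly in
$L^p(M)$.

\emph{ad b):} The first bound holds since $P_n$ is a contraction on $\EA$.
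For the second, consider the norm
$|w|_n:=\norm w_{L^p}+\varepsilon_n\norm w_\EA$ on $\EA$. The definition of
$\varepsilon_n$ gives \eqref{KeyIntro}, and hence $|P_nw|_n\le2|w|_n$. Also
$|B_mw|_n\le b_m|w|_n$. Thus
$|B_{m,n}^jv|_n\le(2b_m)^j|v|_n\le(2b_m)^j(1+\norm v_{L^p})$.
\end{proof}

From now on, $n$ is so large that $\varepsilon_n\norm{u_0}_\EA<1$. The It\^o
form of \eqref{GalerkinIntro} has a bounded linear diffusion coefficient and
the $C^1$ drift
\[
G_n(v):=-\im Av-\im P_nF(v)-\frac12\sumM B_{m,n}^2v,\qquad v\in H_n.
\]
Multiply $G_n$ by a smooth compactly supported function which equals $1$ on
the ball $\{v\in H_n:\varepsilon_n\norm v_\EA\le1\}$. The resulting SDE has
Lipschitz coefficients and so has a global solution. We stop this solution
when it reaches the boundary of the ball. This yields a continuous adapted
process $u_n$ with values in the ball such that
\begin{equation}\label{Galerkin}
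u_n(t)=P_nu_0+\int_0^{t\wedge\tau_n}G_n(u_n)\df s
 -\im\sumM\int_0^{t\wedge\tau_n}B_{m,n}u_n\df\beta_m,\qquad t\in[0,T],
\end{equation}
where $\tau_n:=T\wedge\inf\{t:\varepsilon_n\norm{u_n(t)}_\EA=1\}$.

To treat both cases of Assumption \ref{AssSign} at once, we add a constant to
the energy.

\begin{Lemma}\label{Coercive}
There is $K>0$ such that $V(v):=K+\frac12\norm{A^{1/2}v}_H^2+\hat F(v)$
satisfies
\[
\norm v_\EA^2+\big(1+\norm v_{L^p}\big)^p\lesssim V(v)
\qquad\text{for all }v\in\EA\text{ with }\norm v_H\le\norm{u_0}_H.
\]
\end{Lemma}

\begin{proof}
In the defocusing case, take $K=1+\norm{u_0}_H^2$. In the focusing case,
\eqref{Interpolation} and $\theta p<2$ give
$\norm v_{L^p}^p-\hat F(v)\le C_1\norm v_\EA^{\theta p}
\le\frac14\norm v_\EA^2+C_2$ for such $v$. With $K=1+\norm{u_0}_H^2+C_2$, we
get $V(v)\ge1+\frac14\norm v_\EA^2+\norm v_{L^p}^p$.
\end{proof}

\begin{Prop}\label{Estimates}
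The processes $u_n$ have the following properties.
\begin{itemize}
\item[a)] Almost surely, $\norm{u_n(t)}_H=\norm{P_nu_0}_H$ for all
$t\in[0,T]$.
\item[b)] $\E\big[\sup_{t\in[0,T]}\norm{u_n(t)}_\EA^q\big]\lesssim1$ for each
$q\in[1,\infty)$, and $\Prob(\tau_n<T)\to0$.
\item[c)] $\E\norm{u_n(t)-u_n(s)}_\EAd^4\lesssim|t-s|^2$ for $s,t\in[0,T]$.
\end{itemize}
\end{Prop}

\begin{proof}
\emph{ad a):} For $v\in H_n$, the numbers $\skp{Av}v$,
$\skp{P_nF(v)}v=\dual{F(v)}v$ and $\skp{B_{m,n}v}v$ are real. Hence
\[
2\Real\skp{G_n(v)}v+\sumM\norm{B_{m,n}v}_H^2=0,\qquad
\Real\skp{-\im B_{m,n}v}v=0.
\]
By It\^o's formula, $\norm{u_n}_H^2$ is constant.

\emph{ad b):} The function $V$ is $C^2$ on $H_n$, with
\[
V'[v]h=\Real\skp{Av+P_nF(v)}h,\qquad
V''[v](h,h)=\norm{A^{1/2}h}_H^2+\Real\dual{F'[v]h}h.
\]
In particular, $V'[v](-\im Av-\im P_nF(v))=0$. So It\^o's formula reads
\begin{equation}\label{ItoEnergy}
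V(u_n(t))=V(P_nu_0)+\sumM\int_0^{t\wedge\tau_n}a_m(u_n)\df s
 +\sumM\int_0^{t\wedge\tau_n}\sigma_m(u_n)\df\beta_m,
\end{equation}
where
\[
a_m(v):=\tfrac12V''[v](\im B_{m,n}v,\im B_{m,n}v)-\tfrac12V'[v](B_{m,n}^2v),
\qquad\sigma_m(v):=V'[v](-\im B_{m,n}v).
\]
By \eqref{Fbounds}, we have for $v,h\in H_n$
\begin{align*}
|V'[v]h|&\lesssim\norm v_\EA\norm h_\EA+\norm v_{L^p}^{p-1}\norm h_{L^p},\\
|V''[v](h,h)|&\lesssim\norm h_\EA^2+\norm v_{L^p}^{p-2}\norm h_{L^p}^2.
\end{align*}
Lemma \ref{KeyLemma} b) applies to $v=u_n(s)$ by construction, and Lemma
\ref{Coercive} applies by part a). For such $v$ we obtain
\begin{align*}
|a_m(v)|&\lesssim b_m^2\big(\norm v_\EA^2+(1+\norm v_{L^p})^p\big)
 \lesssim b_m^2V(v),\\
|\sigma_m(v)|&\lesssim b_m\big(\norm v_\EA^2+(1+\norm v_{L^p})^p\big)
 \lesssim b_mV(v).
\end{align*}
Let $q\ge2$ and $\varphi_n(t):=\E\big[\sup_{s\le t}V(u_n(s))^q\big]$. This is
finite, since $u_n$ stays in a compact subset of $H_n$. The initial values
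$V(P_nu_0)$ converge to $V(u_0)$ and are thus bounded. From
\eqref{ItoEnergy} and the Burkholder--Davis--Gundy and H\"older inequalities,
\[
\varphi_n(t)\lesssim1+\E\Big(\int_0^tV(u_n)\df s\Big)^q
 +\E\Big(\int_0^tV(u_n)^2\df s\Big)^{q/2}
\lesssim1+\int_0^t\varphi_n(s)\df s.
\]
Gronwall's lemma gives $\varphi_n(T)\lesssim1$. As $q\ge2$ is arbitrary, all
the moment bounds follow from Lemma \ref{Coercive}. On $\{\tau_n<T\}$ we have
$\varepsilon_n\norm{u_n(\tau_n)}_\EA=1$, so that
\[
\Prob(\tau_n<T)\le\varepsilon_n\,
\E\Big[\sup_{t\in[0,T]}\norm{u_n(t)}_\EA\Big]\lesssim\varepsilon_n\to0.
\]

\emph{ad c):} Since $P_n$ is a contraction on $H$ and $\EAd$, we have
$\norm{G_n(v)}_\EAd\lesssim1+\norm v_\EA^\alpha$. By a), also
$\sum_m\norm{B_{m,n}u_n}_H^2\lesssim1$. The Burkholder--Davis--Gundy
inequality in $H$ and b) now give
\[
\E\norm{u_n(t)-u_n(s)}_\EAd^4
\lesssim|t-s|^4\,\E\Big[1+\sup_{r\in[0,T]}\norm{u_n(r)}_\EA^{4\alpha}\Big]
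 +|t-s|^2\lesssim|t-s|^2.\qedhere
\]
\end{proof}

\section{Construction of a martingale solution}

We regard $(u_n,\beta)$ as a random element of the Polish space
\[
\tilde\Omega:=C([0,T],X)\times C([0,T],\R)^\N.
\]
The laws of $u_n$ are tight by Propositions \ref{Tightness} and
\ref{Estimates}, and the law of $\beta$ does not depend on $n$. So the joint
laws are tight. By Prokhorov's theorem, they converge weakly to a probability
measure $\tilde\Prob$ along a subsequence, to which we restrict $n$. By the
portmanteau theorem,
\begin{equation}\label{Portmanteau}
\tilde\E\,\Phi\le\liminf_{n\to\infty}\E\,\Phi(u_n,\beta)
\qquad\text{for every lower semicontinuous }
\Phi\colon\tilde\Omega\to[0,\infty].
\end{equation}
Let $(u,\tilde\beta)$ be the coordinate process on $\tilde\Omega$ and
$(\mathcal G_t)$ its natural filtration. Let $\tilde\F$ be the completed
Borel $\sigma$-algebra and $\tilde\FF=(\tilde\F_t)$ the usual augmentation of
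$(\mathcal G_t)$.

\begin{Prop}\label{Limit}
\begin{itemize}
\item[a)] $\tilde W:=\sum_m\tilde\beta_mf_m$ is a cylindrical
$\tilde\FF$-Wiener process.
\item[b)] The process $u$ satisfies \eqref{MainMoments}, \eqref{MainMass} and
$\tilde\E\norm{u(t)-u(s)}_\EAd^4\lesssim|t-s|^2$. Almost all its paths are
weakly continuous in $\EA$.
\end{itemize}
\end{Prop}

\begin{proof}
\emph{ad a):} The sequence $\tilde\beta$ has the same law as $\beta$. For
$s<T$, the path $\beta(\cdot\vee s)-\beta(s)$ is independent of
$(u_n,\beta)(\cdot\wedge s)$. Both are continuous functions of $(u_n,\beta)$,
and a weak limit of product measures is a product measure. Hence
$\tilde\beta(\cdot\vee s)-\tilde\beta(s)$ is independent of $\mathcal G_s$.
Applying this at times $s'\downarrow s$ and using the continuity of the
paths, we see that it is also independent of $\bigcap_{s'>s}\mathcal G_{s'}$,
and thus of $\tilde\F_s$.

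\emph{ad b):} For $v\in H$, the quantity $\sup_l\norm{P_lv}_\EA$ equals
$\norm v_\EA$ if $v\in\EA$, and $\infty$ otherwise. The first three claims
therefore follow from Proposition \ref{Estimates} and \eqref{Portmanteau},
applied to the lower semicontinuous functions which send $(z,w)$ to
\[
\sup_{t\in[0,T]}\sup_{l\in\N}\norm{P_lz(t)}_\EA^q,\qquad
\sup_{t\in[0,T]}\big|\norm{z(t)}_H-\norm{u_0}_H\big|,\qquad
\norm{z(t)-z(s)}_\EAd^4.
\]
Finally, a path which is bounded in $\EA$ and continuous in $H$ is weakly
continuous in $\EA$, because closed balls in $\EA$ are weakly compact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainTheorem}]
The process $u$ is adapted and continuous in $X\hookrightarrow\EAd$. By
Proposition \ref{Limit}, only \eqref{ItoForm} remains to be shown. Almost
surely, $G(u)$ is bounded and weakly continuous in the separable space $\EAd$,
hence Bochner integrable. By \eqref{MainMass}, the stochastic integral is a
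continuous $H$-valued martingale. So both sides of \eqref{ItoForm} are
continuous in $\EAd$. Since $\bigcup_lH_l$ contains a countable dense subset
of $\EA$, it suffices to prove \eqref{ItoForm} almost surely for a fixed
$t\in(0,T]$, tested with a fixed $\psi\in H_l$. Constants may now depend on
$\psi$.

For $z\in C([0,T],X)$, put
\[
N(z):=\skp{z(t)-u_0}\psi+\int_0^t\Big[\im\skp{z}{A\psi}+\im\dual{F(z)}\psi
 +\frac12\sumM\skp{z}{B_m^2\psi}\Big]\df s.
\]
The function $N$ is continuous, as $F$ is Lipschitz on bounded subsets of
$L^p(M)$ by \eqref{Fbounds}. If $(z,w)$ is one of the pairs $(u_n,\beta)$ or
$(u,\tilde\beta)$, each on its own probability space, put
\[
J(z,w):=-\im\sumM\int_0^t\skp{z}{B_m\psi}\df w_m.
\]
We have to prove that $N(u)=J(u,\tilde\beta)$ almost surely.

\emph{Step 1.} Let $n\ge l$, so that $P_n\psi=\psi$. Testing \eqref{Galerkin}
with $\psi$ gives, almost surely on $\{\tau_n=T\}$,
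\[
N(u_n)-J(u_n,\beta)=\frac12\sumM\int_0^t\skp{u_n}{B_m(I-P_n)B_m\psi}\df s.
\]
The modulus of the right-hand side is at most
$T\norm{u_0}_H\sum_mb_m\norm{(I-P_n)B_m\psi}_H$. This tends to $0$ by
dominated convergence, the $m$-th summand being at most $b_m^2\norm\psi_H$.
Since $\Prob(\tau_n<T)\to0$, we get
\begin{equation}\label{Defect}
\E\big[1\wedge|N(u_n)-J(u_n,\beta)|\big]\to0,\qquad n\to\infty.
\end{equation}

\emph{Step 2.} For $k\in\N$ and $t_j:=jt/k$, the Riemann sum
\[
J_k(z,w):=-\im\sum_{m=1}^k\sum_{j=0}^{k-1}
\skp{z(t_j)}{B_m\psi}\big(w_m(t_{j+1})-w_m(t_j)\big)
\]
is a continuous function on $\tilde\Omega$. Let $(z,w)$ be $(u_n,\beta)$ or
$(u,\tilde\beta)$, and write $\E$ for the corresponding expectation. By
Propositions \ref{Estimates} and \ref{Limit}, in both cases
$\norm{z(s)}_H\le\norm{u_0}_H$ and
$\E\norm{z(s)-z(t_j)}_\EAd^2\lesssim|s-t_j|$. As
$\norm{B_m\psi}_\EA\le b_m\norm\psi_\EA$, the It\^o isometry gives
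\begin{align*}
\E|J(z,w)-J_k(z,w)|^2
&=\sum_{m\le k}\sum_{j=0}^{k-1}\int_{t_j}^{t_{j+1}}
 \E|\skp{z(s)-z(t_j)}{B_m\psi}|^2\df s\\
&\qquad+\sum_{m>k}\int_0^t\E|\skp{z(s)}{B_m\psi}|^2\df s
\ \lesssim\ \frac1k+\sum_{m>k}b_m^2.
\end{align*}
So there are numbers $\delta_k\to0$, the same for all these pairs, with
$\E|J(z,w)-J_k(z,w)|\le\delta_k$.

\emph{Step 3.} We use Step 2 for $(u,\tilde\beta)$, then \eqref{Portmanteau}
for the continuous function $1\wedge|N-J_k|$, and finally Step 2 for
$(u_n,\beta)$ together with \eqref{Defect}. This yields
\begin{align*}
\tilde\E\big[1\wedge|N(u)-J(u,\tilde\beta)|\big]
&\le\delta_k+\tilde\E\big[1\wedge|N(u)-J_k(u,\tilde\beta)|\big]\\
&\le\delta_k+\liminf_{n\to\infty}
 \E\big[1\wedge|N(u_n)-J_k(u_n,\beta)|\big]\le2\delta_k.
\end{align*}
Letting $k\to\infty$, we obtain $N(u)=J(u,\tilde\beta)$ almost surely.
\end{proof}

\end{document}
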